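\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbG}{\mathbb{G}}\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbU}{\mathbb{U}}\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbI}{\mathbb{I}}\newcommand{\bbH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\sG}{\mathsf{G}}\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}\newcommand{\sB}{\mathsf{B}}
\newcommand{\sI}{\mathsf{I}}\newcommand{\x}{\mathbf{x}}
\newcommand{\Fr}{\mathrm{Fr}}\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{displaycorollary}{Corollary}
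\newtheorem*{counterexample}{Counterexample}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The parahoric scalar product formula]{The parahoric scalar product
formula:\\ a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the scalar product formula for parahoric Deligne--Lusztig induction
for all split-generic characters, in every residue characteristic, by a short
calculation with idempotents in a finite group algebra. One of the two Borel
subgroups is arbitrary. The other satisfies a combinatorial condition which
can always be met. Chan's theorem is stated without such a condition, and we
show by an explicit example that it is false in that generality.
\end{abstract}

\maketitle

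\section{Introduction}

Let $G$ be a connected reductive group over a non-archimedean local field of
residue characteristic $p$. Let $\bbG_r$ be the depth-$r$ Moy--Prasad quotient
of a parahoric subgroup, viewed as an algebraic group with Frobenius $\sigma$.
To an unramified maximal torus $T$, a Borel subgroup $B\supset T$ and a
character $\theta$ of $\bbT_r^\sigma$, the constructions of Lusztig
\cite{Lus04}, Stasinski \cite{Sta09} and Chan--Ivanov \cite{CI21} attach a
virtual character $R_{T,B}(\theta)$ of $\bbG_r^\sigma$. For $r=0$, Deligne and
Lusztig \cite{DL76} proved that
\begin{equation}\label{eq:spf}
 \langle R_{T,B}(\theta),R_{T',B'}(\theta')\rangle
 =\#\{w\in W(T,T')^\sigma:\theta={}^w\theta'\}.
\end{equation}
For $r>0$ this can fail, already for the trivial character of a split torus.
We say that $(\theta,T,B)$ \emph{satisfies the scalar product formula} if
\eqref{eq:spf} holds for every $(\theta',T',B')$.

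The case of generic $\theta$ is settled in \cite{Lus04,Sta09,CI21}, and
Coxeter tori are studied in \cite{CI23,DI24}. The main theorem of Chan
\cite[Theorem 6.2]{Cha24} asserts the formula for all $B$ and all
split-generic $\theta$ which have a Howe factorization. This includes every
character of an elliptic torus when $p$ is not a torsion prime. Her argument
uses parahoric Lusztig induction, a generic Mackey formula and a comparison of
different depths. Recently Liu, Nie and Yu \cite{LNY26} computed the norm of
$R_{T,B}(\theta)$ for all $p$, when $T$ is elliptic and $B$ is convex in the
sense of \cite{IN25}. They pass to a different variety and prove vanishing
theorems for local systems.

Our aim is a simpler proof of Chan's theorem. We do not prove it as stated,
because it is false for some Borel subgroups. We prove it under a condition on
$B$ called admissibility (Definition \ref{def:adm}), and with no condition on
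$p$.

\begin{maintheorem}
Let $(\theta,T)$ be split-generic. Then $T$ lies in a $\theta$-admissible Borel
subgroup, and $(\theta,T,B)$ satisfies the scalar product formula for every
$\theta$-admissible $B$.
\end{maintheorem}

No Howe factorization is assumed, and the second triple is arbitrary. Convex
Borel subgroups are admissible for all $\theta$, and all Borel subgroups are
admissible for generic $\theta$. For the remaining Borel subgroups we obtain
the exact obstruction.

\begin{displaycorollary}
Let $(\theta,T)$ be split-generic. The virtual character $R_{T,B}(\theta)$ is
the same for all $\theta$-admissible $B$; call it $R_T(\theta)$. For an
arbitrary $B\supset T$,
\[
 \|R_{T,B}(\theta)\|^2=|\Stab_{W(T,T)^\sigma}(\theta)|
 +\|R_{T,B}(\theta)-R_T(\theta)\|^2 .
\]
Hence $(\theta,T,B)$ satisfies the scalar product formula if and only if
$R_{T,B}(\theta)=R_T(\theta)$.
\end{displaycorollary}

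The obstruction does not always vanish.

\begin{counterexample}
For every $p$ there are an unramified Weil restriction $G$ of $\GL_{10}$, an
elliptic torus $T$ and a Borel subgroup $B\supset T$ such that
\eqref{eq:spf} fails for $r=1$ and
$(\theta,T,B)=(\theta',T',B')=(1,T,B)$.
\end{counterexample}

This example meets all the hypotheses of \cite[Theorem 6.2]{Cha24}. Remark
\ref{rem:gap} locates the step of that paper which fails. We do not know
whether there is such an example with $G$ absolutely simple.

The proof of the Main Theorem has three steps. First, the left side of
\eqref{eq:spf} is the $\ell$-adic limit of the traces of the operators
$A(h)=e_B\,\sigma(h)\,e'$ on the group algebras of $\bbG_r(\FF_{q^m})$, where
$e_B$ and $e'$ are idempotents attached to the two triples (Section
\ref{sec:trace}). This is the only use of cohomology. Second, admissibility
forces a power of $A$ to have image in the image of $e_Be_{B^-}$, where $B^-$
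is opposite to $B$. Third, the Iwahori decomposition shows that the resulting
space has a basis indexed by Weyl group elements, and in the limit $A$ permutes
this basis as $\sigma$ does. Sections \ref{sec:idem} and \ref{sec:main} carry
out the last two steps. Section \ref{sec:counter} gives the counterexample and
is not needed for the Main Theorem.

Several ingredients are borrowed. Writing point counts as twisted traces is the
method of Shintani descent \cite{DM85}. The product of the idempotents of two
opposite unipotent groups, and its relation to Iwahori decompositions, come
from Hill \cite{Hil95}, Dat \cite{Dat09} and Crisp--Meir--Onn
\cite{CMO16,CMO17}. The rank one step in Proposition \ref{prop:absorb} is a
form of the commutator argument of \cite{Lus04}, and Proposition
\ref{prop:limit} is a counting version of the torus action in
\cite[\S6]{DL76}. Admissibility is modelled on the good elements of
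Geck--Michel \cite{GM97}, whose powers in the braid monoid are divisible by the
longest element. Our use of eigenvectors to construct admissible Borel
subgroups follows He--Nie \cite{HN12} and Nie--Tan--Yu \cite{NTY24}.

\section{Notation}\label{sec:notation}

Let $F$ be a non-archimedean local field with uniformizer $\varpi$ and residue
field $\FF_q$. Write $F_m$ for its unramified extension of degree $m$ and
$\breve F$ for the completed maximal unramified extension. Put
$\Lambda=\overline{\mathbb Q}_\ell$, with $\ell\ne p$. Let $G$ be a connected
reductive $F$-group. Let $T,T'$ be maximal $F$-tori which split over $\breve F$
and whose apartments contain a $\sigma$-fixed point $\x$. Fix an integer $r>0$.
Let $\bbG=\bbG_r$ be the connected perfect algebraic group over
$\overline\FF_q$ with points $G(\breve F)_{\x,0}/G(\breve F)_{\x,r+}$. A
subgroup $H$ of $G_{\breve F}$ gives a subgroup $\bbH$ of $\bbG$; see
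\cite[\S2]{CI21}.

Let $\Phi$ be the set of roots of $T$, with root groups $U_\alpha$. Borel
subgroups are defined over $\breve F$. A Borel subgroup $C\supset T$ has
unipotent radical $U_C$, set of roots $\Phi(C)$ and opposite $C^-$. Let
$W(T,T')$ be the set of cosets $\bbT\dot w$, where $\dot w$ is the image of an
element of $G(\breve F)_{\x,0}$ conjugating $T'$ to $T$. We fix the
representatives $\dot w$, and Borel subgroups $B\supset T$ and $B'\supset T'$.

The group $\bbG^\sigma\times\bbT^\sigma$ acts by left and right multiplication
on $X=\{g\in\bbG:g^{-1}\sigma(g)\in\bbU_B\}$, and
\begin{equation}\label{eq:R}
 R_{T,B}(\theta)(g)=\frac1{|\bbT^\sigma|}\sum_{t\in\bbT^\sigma}
 \theta(t)^{-1}\tr\big((g,t);H_c^*(X,\Lambda)\big).
\end{equation}
In \cite{Cha24} the group $\sigma(\bbU_B)$ replaces $\bbU_B$. The map $\sigma$
identifies the two varieties equivariantly.

\begin{definition}
Let $K$ be the splitting field of $T$. Let $\Phi_\theta$ be the set of
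$\alpha\in\Phi$ such that $\theta\circ N_{K/F}\circ\alpha^\vee$ is trivial on
$1+\varpi^r\mathcal O_K$. It is stable under $\sigma$ and $-1$. We call
$(\theta,T)$ \emph{split-generic} if $\sigma$ fixes no nonzero vector in the
real span of $\Phi_\theta$.
\end{definition}

A pair which is split-generic in the sense of \cite[Definition 6.1]{Cha24} has
this property, since there $\Phi_\theta$ lies in the root system of a twisted
Levi subgroup in which $T$ is elliptic.

Let $\bbI\subset\bbG$ be the preimage of the Borel subgroup of the reductive
quotient $\bbG_0$ determined by $B^-$. It is the image of an Iwahori subgroup.
We use three standard decompositions, valid for every Borel subgroup
$C\supset T$. The first two are from \cite[\S6.4]{BT72}, and the third is the
Bruhat decomposition of $\bbG_0$.
\begin{enumerate}
\item[(D1)] Multiplication $\prod_{\alpha\in\Phi(C)}\bbU_\alpha\to\bbU_C$ is
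bijective for any ordering of the roots. This remains true after intersecting
each group with $\bbI$.
\item[(D2)] Multiplication
$(\bbI\cap\bbU_C)\times\bbT\times(\bbI\cap\bbU_{C^-})\to\bbI$ is bijective.
\item[(D3)] $\bbG=\bigsqcup_{w\in W(T,T')}\bbI\,\dot w\,\bbU_{B'}$.
\end{enumerate}

From now on $m$ runs through the sequence of factorials, $Q=q^m$, and all
limits are $\ell$-adic limits as $m\to\infty$. In particular $Q\to1$. We always
take $m$ so large that $T$ and $T'$ split over $F_m$ and $\sigma^m$ fixes every
$\dot w$. Sans serif letters denote $\sigma^m$-fixed points: $\sG$, $\sT$,
$\sU_\alpha$, and so on. The decompositions above hold for these finite groups.

Let $\Theta$ be the character $t\mapsto\theta(t\sigma(t)\cdots\sigma^{m-1}(t))$
of $\sT$, and define $\Theta'$ likewise. Then $\Theta\circ\sigma=\Theta$. If
$\sigma^{m_1}(t)=t$, the norm of $t$ at level $m$ is the $(m/m_1)$-th power of
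its norm at level $m_1$. Hence
\begin{equation}\label{eq:trivial}
 \text{for each fixed $t\in\bbT$, we have $t\in\sT$ and $\Theta(t)=1$ for
 large $m$.}
\end{equation}
For a Borel subgroup $C\supset T$, extend $\Theta$ to $\mathsf C=\sT\sU_C$
trivially on $\sU_C$, and define the idempotent
\[
 e_C=\frac1{|\mathsf C|}\sum_{c\in\mathsf C}\Theta(c)^{-1}c\in\Lambda[\sG].
\]
Then $\sigma(e_C)=e_{\sigma C}$. Let $e'$ be the corresponding idempotent for
$(\sB',\Theta')$.

\section{The scalar product as a twisted trace}\label{sec:trace}

\begin{proposition}\label{prop:trace}
Let $A$ be the endomorphism $h\mapsto e_B\,\sigma(h)\,e'$ of $\Lambda[\sG]$.
Then
\[
 \langle R_{T,B}(\theta),R_{T',B'}(\theta')\rangle=\lim\tr A .
\]
\end{proposition}

\begin{proof}
Write $\bbU=\bbU_B$ and $\bbU'=\bbU_{B'}$, and let $X'$ be the variety of the
second triple. Put
\[
 \widetilde\Sigma=\{(b,b',y)\in\bbB\times\bbB'\times\bbG:
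 b\,\sigma(y)\,b'^{-1}=y\},
\]
and let $\Sigma$ be the part where $b\in\bbU$ and $b'\in\bbU'$. The group
$\bbT\times\bbT'$ acts on $\widetilde\Sigma$ by
\[
 (b,b',y)\cdot(t,t')=(t^{-1}b\sigma(t),\ t'^{-1}b'\sigma(t'),\ t^{-1}yt'),
\]
and $\Gamma=\bbT^\sigma\times\bbT'^\sigma$ preserves $\Sigma$. By Lang's
theorem, $(g,g')\mapsto(g^{-1}\sigma(g),g'^{-1}\sigma(g'),g^{-1}g')$ identifies
$\bbG^\sigma\backslash(X\times X')$ with $\Sigma$. Lefschetz numbers of
automorphisms of finite order are integers \cite[Proposition 3.3]{DL76}. So the
K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
 \langle R_{T,B}(\theta),R_{T',B'}(\theta')\rangle=\frac1{|\Gamma|}
 \sum_{(\tau,\tau')\in\Gamma}\theta(\tau)\theta'(\tau')^{-1}
 \tr\big((\tau,\tau')^{-1};H_c^*(\Sigma)\big).
\end{equation}
Let $N_m(\tau,\tau')=\#\{z\in\Sigma:\sigma^m(z)=z\cdot(\tau,\tau')\}$. By
Grothendieck's trace formula, this is the trace of $(\tau,\tau')^{-1}\sigma^m$
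on $H_c^*(\Sigma)$. A fixed power of $\sigma$ acts on
$H_c^i(\Sigma,\mathbb Q_\ell)$ as an automorphism of a lattice, so
$\sigma^m\to1$. Thus $N_m(\tau,\tau')$ tends to the trace in
\eqref{eq:kunneth}.

On the other hand, the trace of $y\mapsto b\sigma(y)b'^{-1}$ on $\Lambda[\sG]$
is its number of fixed points in $\sG$. Therefore
\[
 |\sB||\sB'|\tr A=\sum_{(b,b',y)\in\widetilde\Sigma^{\sigma^m}}
 \Theta(b)^{-1}\Theta'(b').
\]
By Lang's theorem, each point of $\widetilde\Sigma$ has exactly $|\Gamma|$
expressions $z\cdot(t,t')$ with $z\in\Sigma$. It is fixed by $\sigma^m$ if and
only if $\sigma^m(z)=z\cdot(\tau,\tau')$, where $\tau=t\sigma^m(t)^{-1}$ and
$\tau'=t'\sigma^m(t')^{-1}$. In that case $(\tau,\tau')\in\Gamma$, and the
summand is $\theta(\tau)\theta'(\tau')^{-1}$, because the $\bbT$-component
$t^{-1}\sigma(t)$ of $b$ has norm $\tau^{-1}$. Each $(\tau,\tau')$ comes from
$|\sT||\sT'|$ pairs $(t,t')$. Hence
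\[
 |\sU||\sU'|\tr A=\frac1{|\Gamma|}\sum_{(\tau,\tau')\in\Gamma}
 \theta(\tau)\theta'(\tau')^{-1}N_m(\tau,\tau').
\]
Finally $|\sU||\sU'|$ is a fixed power of $Q$, so it tends to $1$.
\end{proof}

\begin{remark}\label{rem:general}
The definition \eqref{eq:R} and this proof apply to any subgroup
$\bbB'=\bbT'\ltimes\bbU'$ of $\bbG$ in which $\bbT'$ is connected, commutative
and $\sigma$-stable, and $\bbU'$ is connected unipotent. We use this in Section
\ref{sec:counter}.
\end{remark}

\section{Products of Borel idempotents}\label{sec:idem}

In this section $\theta$ is arbitrary, and all Borel subgroups other than $B'$
contain $T$. Let $e_\Theta$ be the idempotent of $(\sT,\Theta)$, and let
$e_\alpha$ be the average over $\sU_\alpha$. These commute, and (D1) gives
$e_C=e_\Theta\prod_{\alpha\in\Phi(C)}e_\alpha$ in any order.

\begin{definition}
We say that $C'$ is \emph{$\theta$-between} $C$ and $C''$ if
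$\Phi_\theta\cap\Phi(C')\subset\Phi(C)\cup\Phi(C'')$.
\end{definition}

\begin{proposition}\label{prop:absorb}
If $C'$ is $\theta$-between $C$ and $C''$, then
$e_Ce_{C'}e_{C''}\in\Lambda^\times e_Ce_{C''}$.
\end{proposition}

\begin{proof}
Factoring $e_{C'}$ with the roots of $C$ first, we see that
\begin{equation}\label{eq:convex}
 e_Ce_{C'}e_{C''}=e_Ce_{C''}\qquad\text{if }
 \Phi(C')\subset\Phi(C)\cup\Phi(C'').
\end{equation}

Next let $\alpha\notin\Phi_\theta$. Norms are surjective on principal units in
unramified extensions, so there is $c\in1+\varpi^r\mathcal O_{F_m}$ with
$\Theta(\alpha^\vee(c))\ne1$. Take the usual parametrizations $u_{\pm\alpha}$
over $F_m$, and let $u_{-\alpha}(a)$ represent a nontrivial element of
$\sU_{-\alpha}$. Its depth at $\x$ is at most $r$, so for $b=(c-1)/a$ the
element $u_\alpha(b)$ has depth at least $0$. The $\mathrm{SL}_2$ identity
\[
 u_{-\alpha}(a)\,u_\alpha(b)
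 =u_\alpha(b/c)\,\alpha^\vee(c)^{-1}\,u_{-\alpha}(a/c)
\]
gives $e_\Theta e_\alpha u_{-\alpha}(a)e_\alpha
=\Theta(\alpha^\vee(c))^{-1}e_\Theta e_\alpha u_{-\alpha}(a/c)e_\alpha$. Since
$a\mapsto a/c$ permutes the nontrivial elements of $\sU_{-\alpha}$, the sum of
these terms is zero. Thus
$e_\Theta e_\alpha e_{-\alpha}e_\alpha=|\sU_{-\alpha}|^{-1}e_\Theta e_\alpha$.
If $D$ and $D'$ are adjacent across the wall of $\alpha$, then
$\sU_D\cap\sU_{D'}$ is normalized by $\sT$ and $\sU_{\pm\alpha}$. It follows
that
\begin{equation}\label{eq:rankone}
 e_De_{D'}e_D\in\Lambda^\times e_D .
\end{equation}

Now induct on $|\Phi(C')\smallsetminus\Phi(C'')|$, the case $C'=C''$ being
clear. Choose a simple root $\alpha$ of $C'$ outside $\Phi(C'')$, and let $D$
be adjacent to $C'$ across its wall. Then $e_{C'}e_{C''}=e_{C'}e_De_{C''}$ by
\eqref{eq:convex}. If $\alpha\in\Phi(C)$, then $e_Ce_{C'}e_D=e_Ce_D$ by
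\eqref{eq:convex}. Otherwise $\alpha\notin\Phi_\theta$ by hypothesis, and
\eqref{eq:convex} and \eqref{eq:rankone} give
$e_Ce_{C'}e_D=e_Ce_De_{C'}e_D\in\Lambda^\times e_Ce_D$. In both cases
$e_Ce_{C'}e_{C''}\in\Lambda^\times e_Ce_De_{C''}$. As $D$ is $\theta$-between
$C$ and $C''$ and is closer to $C''$, we are done.
\end{proof}

Put $\Omega=\{w\in W(T,T'):\Theta={}^w\Theta'\}$. This set is $\sigma$-stable.
Because the norm maps of $\bbT$ and $\bbT'$ are surjective, it does not depend
on $m$, and $|\Omega^\sigma|$ is the right side of \eqref{eq:spf}.

\begin{proposition}\label{prop:dim}
The space $e_Be_{B^-}\Lambda[\sG]e'$ has dimension at most $|\Omega|$.
\end{proposition}

\begin{proof}
By (D3), it is the sum of the spaces $e_Be_{B^-}\Lambda[\sI]\dot we'$. Fix $w$.
Let $D$ be opposite to ${}^wB'$, and let $f$ be the idempotent of
$(\sI\cap\mathsf D,\Theta)$. Every root belongs to $B$ or to $B^-$, so (D1)
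gives $e_Be_{B^-}=e_Bfe_{B^-}$. Since $e_{B^-}\in\Lambda[\sI]$, we get from
(D2) that
\[
 e_Be_{B^-}\Lambda[\sI]\dot we'\subset e_Bf\Lambda[\sI]\dot we'
 =e_Bf\Lambda[\sT]\dot we'=\Lambda\,e_Bf\dot we'.
\]
For $t\in\sT$, the element $ft\dot we'$ equals both $\Theta(t)f\dot we'$ and
${}^w\Theta'(t)f\dot we'$. So $f\dot we'=0$ unless $w\in\Omega$.
\end{proof}

For $v\in W(T,T')$ and $h\in\Lambda[\sG]$, let $\lambda_v(h)$ be $|\sT|$ times
the coefficient of $\dot v$ in $h$.

\begin{proposition}\label{prop:limit}
For fixed $C_1,\dots,C_k$ with $k\geq1$, and $v,w\in W(T,T')$, we have
$\lambda_v(e_{C_1}\cdots e_{C_k}\dot w)\to\delta_{v,w}$.
\end{proposition}

\begin{proof}
Put $n=\dot v\dot w^{-1}$. Up to a fixed power of $Q$, the number in question
is $\sum\Theta(t)^{-1}$, summed over the tuples
$(u_1,\dots,u_k)\in\prod_i\sU_{C_i}$ for which $t=n(u_1\cdots u_k)^{-1}$ lies
in $\sT$. The trivial tuple contributes $\delta_{v,w}$.

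Choose a cocharacter $\nu$ of $T$ which is orthogonal to no root, and fix
$j\ge1$. Let the $\ell^j$-th roots of unity $\eta\in\breve F$ act on tuples
through conjugation by $s=\nu(\eta)$. This replaces $t$ by $nsn^{-1}ts^{-1}$,
so for large $m$ it preserves the sum term by term, by \eqref{eq:trivial}. If
$\eta^{\langle\alpha,\nu\rangle}\neq1$, then $\eta^{\langle\alpha,\nu\rangle}-1$
is a unit and $s$ fixes only the identity of $\sU_\alpha$. So by (D1) the
stabilizer of a nontrivial tuple has order dividing some
$\langle\alpha,\nu\rangle$. The nontrivial tuples therefore contribute a
multiple of $\ell^{j-c}$, with $c$ independent of $j$ and $m$. As $j$ is
arbitrary, their contribution tends to $0$.
\end{proof}

\section{The scalar product formula}\label{sec:main}

\subsection{Admissible Borel subgroups}

\begin{definition}\label{def:adm}
The Borel subgroup $B$ is \emph{$\theta$-admissible} if there are Borel
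subgroups $B=C_0,C_1,\dots,C_N=B^-$ containing $T$ such that, for $0\le n<N$,
\begin{enumerate}
\item[(i)] $\sigma B$ is $\theta$-between $B$ and $C_{n+1}$;
\item[(ii)] $C_{n+1}$ is $\theta$-between $\sigma B$ and $\sigma C_n$.
\end{enumerate}
\end{definition}

If $\Phi_\theta$ is empty, then every $B$ is $\theta$-admissible.

\begin{proposition}\label{prop:exist}
If $(\theta,T)$ is split-generic, then a $\theta$-admissible $B$ exists.
\end{proposition}

\begin{proof}
Choose eigenvectors $z_1,\dots,z_k\in X_*(T)\otimes\mathbb C$, with
$\sigma z_j=e^{i\vartheta_j}z_j$ and $0<\vartheta_j\le\pi$, spanning all
eigenspaces of this kind. A root $\alpha\in\Phi_\theta$ is real and vanishes on
the $\sigma$-fixed vectors. So $\alpha(z_j)\neq0$ for some $j$; let $j(\alpha)$
be the least one. Rescale the $z_j$ so that
$\operatorname{Re}\alpha(z_{j(\alpha)})\ne0$ for all $\alpha\in\Phi_\theta$.
For small $\epsilon>0$ put
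\[
 \mu_n=\sum_j\epsilon^j\operatorname{Re}
 \big(e^{i\min(n\vartheta_j,\pi)}z_j\big).
\]
Then $\mu_N=-\mu_0$ for some $N\ge1$. Choose $C_n$ whose closed chamber
contains $\mu_n$, with $C_N=C_0^-$, and put $B=C_0$.

Fix $\alpha\in\Phi_\theta$, and write $\vartheta=\vartheta_{j(\alpha)}$ and
$\rho(\varphi)=\operatorname{Re}(e^{i\varphi}\alpha(z_{j(\alpha)}))$. Since
$\Phi_\theta$ is $\sigma$-stable, $\rho$ does not vanish on
$\mathbb Z\vartheta+\mathbb Z\pi$. The signs of $\alpha$ for $B$, $\sigma B$,
$C_{n+1}$, $\sigma C_n$ are the signs of $\rho$ at
\[
 0\ \le\ \vartheta\ \le\ \min((n+1)\vartheta,\pi)\ \le\
 \vartheta+\min(n\vartheta,\pi).
\]
The first three points lie in $[0,\pi]$, and the last three lie in
$[\vartheta,\vartheta+\pi]$. On each of these intervals $\rho$ changes sign
only once. This gives (i) and (ii).
\end{proof}

\begin{remark}
Let $T$ be elliptic. Let $J_n$ be the set of $\alpha\in\Phi(B)$ such that
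$\sigma^{-i}\alpha\notin\Phi(B)$ for some $1\le i\le n$. Its complement in
$\Phi(B)$ is closed under sums which are roots. If $B$ is convex in the sense
of \cite{IN25}, the same holds for $J_n$, so $J_n=\Phi(B)\smallsetminus\Phi(C_n)$
for a Borel subgroup $C_n$. The inclusions
$J_1\subset J_{n+1}\subset J_1\cup\sigma J_n$ give (i) and (ii). Thus convex
Borel subgroups are $\theta$-admissible for every $\theta$.
\end{remark}

\subsection{Proof of the Main Theorem}

Let $B$ be $\theta$-admissible, and put $\cH_C=e_Be_C\Lambda[\sG]e'$. The image
of $A$ lies in $\cH_B=\cH_{C_0}$. By (ii), (i) and Proposition
\ref{prop:absorb}, the three elements
\[
 e_Be_{\sigma B}e_{\sigma C_n},\qquad
 e_Be_{\sigma B}e_{C_{n+1}}e_{\sigma C_n},\qquad
 e_Be_{C_{n+1}}e_{\sigma C_n}
\]
agree up to nonzero scalars. Hence $A\cH_{C_n}\subset\cH_{C_{n+1}}$. Conditions
(i) and (ii) also hold for $C_N=C_{N+1}=B^-$. So $A$ preserves $\cH=\cH_{B^-}$
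and is nilpotent on $\Lambda[\sG]/\cH$, and therefore $\tr A=\tr(A|\cH)$.

For $w\in\Omega$ put $h_w=e_Be_{B^-}\dot we'\in\cH$. Let $u=\sigma(w)\in\Omega$.
Then $\sigma(\dot w)\dot u^{-1}$ is a fixed element of $\bbT$, so for large $m$
we have, by \eqref{eq:trivial},
\[
 h_w=e_Be_{B^-}e_{{}^wB'}\,\dot w,\qquad
 Ah_w=e_Be_{\sigma B}e_{\sigma B^-}e_{{}^u(\sigma B')}e_{{}^uB'}\,\dot u .
\]
By Proposition \ref{prop:limit}, for $v,w\in\Omega$,
\[
 \lambda_v(h_w)\to\delta_{v,w},\qquad\lambda_v(Ah_w)\to\delta_{v,\sigma(w)}.
\]
The first limit shows that the $h_w$ are linearly independent for large $m$. By
Proposition \ref{prop:dim} they form a basis of $\cH$. The two limits together
show that the matrix of $A$ in this basis tends to the permutation matrix of
$\sigma$ on $\Omega$. So $\tr A\to|\Omega^\sigma|$, and Proposition
\ref{prop:trace} gives \eqref{eq:spf}. \qed

\begin{proof}[Proof of the Corollary]
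Let $B_0$ be $\theta$-admissible and let $B$ be arbitrary. By the Main Theorem,
$\langle R_{T,B_0}(\theta),R_{T,B}(\theta)\rangle
=\|R_{T,B_0}(\theta)\|^2=|\Stab_{W(T,T)^\sigma}(\theta)|$. Expanding
$\|R_{T,B}(\theta)-R_{T,B_0}(\theta)\|^2$ gives the displayed identity, with
$R_{T,B_0}(\theta)$ in place of $R_T(\theta)$. The other assertions follow.
\end{proof}

\section{Dependence on the Borel subgroup}\label{sec:counter}

Let $F=\FF_q(\!(\varpi)\!)$ and $G=\Res_{F_d/F}\GL_{10}$, with the standard
hyperspecial point and $r=1$.

\begin{theorem}\label{thm:counter}
For suitable $d$, there is an elliptic torus $T\subset G$ such that
$R_{T,B}(1)$ depends on $B\supset T$.
\end{theorem}

The pair $(1,T)$ is split-generic and $\GL_{10}$ has no torsion primes. By the
Corollary, Theorem \ref{thm:counter} implies the Counterexample of the
introduction. The Weil restriction allows a Borel subgroup to encode any word
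in the simple reflections $s_1,\dots,s_9$ of $\mathfrak S_{10}$, reduced or
not. We will compute one scalar product for a linear combination of such words.

\subsection{Paths of flags}

Let $M$ have basis $a_1,\dots,a_6,b_1,\dots,b_4$ over $\FF_Q$. Grade it as
$M^\od\oplus M^\ev$ by the parity of the index. Define $\Pi$ by
$\Pi a_i=a_{i-1}$ and $\Pi b_i=b_{i-1}$, with $a_0=b_0=0$. Write
$\Pi=\xi+\zeta$, where $\xi\in\Hom(M^\od,M^\ev)$ and
$\zeta\in\Hom(M^\ev,M^\od)$. Let $\Fr$ be the $q^d$-power Frobenius, and let
$Y$ be the set of complete flags of graded $\Pi$-stable subspaces of $M$.

For $V\in Y$ choose homogeneous vectors with
$V_i=\langle v_1,\dots,v_i\rangle$. For $1\le i\le9$ we define an integer
matrix $S_i$ indexed by $Y$. We say that $S_i$ \emph{moves} $V$ to $V'$ with
weight $S_i(V,V')$; all weights not listed are zero. There are four cases for
$V$ at position $i$.
\begin{enumerate}
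\item[(a)] $v_i$ and $v_{i+1}$ have the same parity. Then $S_i$ moves $V$, with
weight $1$, to each of the $Q$ flags which differ from $V$ exactly in $V_i$.
\item[(b)] They have different parities and $\Pi v_{i+1}\in V_{i-1}$. Then
$S_i$ interchanges $v_i$ and $v_{i+1}$, with weight $1$.
\item[(c)] $v_i$ is odd, $v_{i+1}$ is even and $\Pi v_{i+1}\notin V_{i-1}$.
Then $S_i$ moves $V$ to itself, with weight $-1$.
\item[(d)] $v_i$ is even, $v_{i+1}$ is odd and $\Pi v_{i+1}\notin V_{i-1}$.
Then $S_i$ moves $V$ nowhere.
\end{enumerate}
Modulo $Q-1$, the matrix $1-S_i^2$ is the diagonal projector onto the flags of
type (d) at $i$. For a matrix $S$ put $\tau(S)=\sum_{V\in Y}S(V,\Fr V)$. Call
$s_{i_1}\cdots s_{i_k}\in\mathfrak S_{10}$ the \emph{permutation} of the
monomial $S_{i_1}\cdots S_{i_k}$.

\begin{proposition}\label{prop:model}
Let $w$ be a $10$-cycle. There are an elliptic torus $T\subset G$ and a virtual
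character $R'$ of $\bbG^\sigma$ with the following property. For every monomial
$S$ of length at most $d$ with permutation $w$, there is $B\supset T$ such that
$\langle R_{T,B}(1),R'\rangle=\lim\tau(S)$.
\end{proposition}

\begin{proposition}\label{prop:loop}
There is an integral linear combination $Z$ of monomials, independent of $q$,
$d$ and $m$, with the following properties. All its monomials have the same
permutation, which is a $10$-cycle; its coefficients sum to zero; and
\[
 \tau(Z)\equiv-(Q-q^d)^2\pmod{Q-1}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take $d$ at least the length of every monomial of $Z$. If $R_{T,B}(1)$ were
independent of $B$, then $\lim\tau$ would have the same value on all these
monomials, so $\lim\tau(Z)=0$. But $\lim\tau(Z)=-(q^d-1)^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:model}}

Let $\bbG_*=\GL_{10}(\overline\FF_q[\varpi]/\varpi^2)$. Up to Frobenius twists
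of the factors, which are isomorphisms of perfect groups, $\bbG=\bbG_*^d$ and
$\sigma(g_1,\dots,g_d)=(g_2,\dots,g_d,\Fr g_1)$. Choose a maximal torus $T_*$
of $\GL_{10}$ over $\FF_{q^d}$ and a Borel subgroup $B_1\supset T_*$ with
$(B_1,\Fr B_1)$ in relative position $w$. Let $T$ be the elliptic torus of $G$
with $\bbT=\bbT_*^d$. Given $S=S_{i_1}\cdots S_{i_k}$, let $B_1,\dots,B_{k+1}$
be the gallery of type $(i_1,\dots,i_k)$ of Borel subgroups containing $T_*$.
It ends at $\Fr B_1$. Put $B_j=\Fr B_1$ for $k<j\le d+1$, and
$B=B_1\times\dots\times B_d$.

Let $\bbH\subset\bbG_*$ consist of the elements $(1+n)(1+\varpi X)$, where
$n$ maps $M^\od$ to $M^\ev$ and kills $M^\ev$, and $X$ is any matrix. Since
$n\xi=\xi n=0$, the formula
\[
 \kappa\big((1+n)(1+\varpi X)\big)=\tr(\zeta n)+\tr(\xi X)
\]
defines a homomorphism $\bbH\to\mathbb G_a$. It is split by
$c\mapsto1+c\varpi X_0$, for any $X_0$ over $\FF_q$ with $\tr(\xi X_0)=1$.
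Apply Remark \ref{rem:general} to $\bbH^d=\mathbb G_a^d\ltimes(\ker\kappa)^d$
and a nontrivial character $\psi$ of $(\mathbb G_a^d)^\sigma=\FF_{q^d}$. This
defines $R'$. On each factor $\mathsf H$ we have $\Theta'=\psi_Q\circ\kappa$,
where $\psi_Q=\psi\circ\mathrm{Tr}_{\FF_Q/\FF_{q^d}}$. Let $e_*$ be the
idempotent of this character.

The operator $A$ shifts the factors of $\Lambda[\sG_*]^{\otimes d}$ cyclically.
So its trace equals that of $h\mapsto e_{B_1}\cdots e_{B_d}\Fr(h)e_*$ on
$\Lambda[\sG_*]$. Through $g\mapsto g^{-1}B_j$, identify
$e_{B_j}\Lambda[\sG_*]e_*$ with the space $\mathcal F$ of functions $\phi$ on
complete flags over $\FF_Q[\varpi]/\varpi^2$ such that
$\phi(gV)=\psi_Q(\kappa(g))\phi(V)$ for $g\in\mathsf H$. For $j\le k$,
multiplication by $e_{B_j}$ on $e_{B_{j+1}}\Lambda[\sG_*]e_*$ becomes the
operator $E_{i_j}$, where $E_i$ averages over the flags in relative position
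$s_i$. Thus $\tr A=\tr(E_{i_1}\cdots E_{i_k}\Fr\,|\,\mathcal F)$.

Each $\mathsf H$-orbit of flags contains exactly one graded flag $V$ defined
over $\FF_Q$. Its stabilizer is given by the condition that $n$ and $X$
preserve $V$. The map $\kappa$ vanishes on the stabilizer if and only if $\xi$
and $\zeta$ send each $V_i$ into $V_{i-1}$, that is, $V\in Y$. So restriction
identifies $\mathcal F$ with the functions on $Y$, and $\phi\in\mathcal F$
vanishes on the other graded flags.

Let $V\in Y$. Let $V(c)$ be obtained by replacing $V_i$ with
$V_{i-1}+\langle v_{i+1}+cv_i\rangle$. Then $E_i\phi(V)$ is the average of
$\phi(V(c))$ over $c\in\FF_Q[\varpi]/\varpi^2$. Let $n_+$ send $v_{i+1}$ to
$v_i$, let $n_-$ send $v_i$ to $v_{i+1}$, and let both kill the other basis
vectors. We have $\tr(\xi n_+)=\tr(\zeta n_+)=0$. As
$V(c+\varpi c')=(1+\varpi c'n_+)V(c)$, it follows that
\[
 QE_i\phi(V)=\sum_{c\in\FF_Q}\phi(V(c)).
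\]
In case (a) this is $S_i\phi(V)$. If $v_i$ is even and $v_{i+1}$ is odd, then
$V(c)=(1+cn_+)V(0)$ and the sum is $Q\phi(V(0))$, which is zero in case (d). If
$v_i$ is odd and $v_{i+1}$ is even, then $V(c)=(1+c^{-1}n_-)V$ for $c\ne0$, and
the sum is
\[
 \phi(V(0))+\sum_{c\neq0}\psi_Q\big(c^{-1}\tr(\zeta n_-)\big)\,\phi(V).
\]
This is $\phi(V(0))+(Q-1)\phi(V)$ in case (b), and $-\phi(V)$ in case (c). So
$QE_i$ is an integer matrix congruent to $S_i$ modulo $Q-1$. Hence
$Q^k\tr A\equiv\tau(S)\pmod{Q-1}$, and Proposition \ref{prop:trace} applies.
\qed

\subsection{Proof of Proposition \ref{prop:loop}}

We compute modulo $Q-1$. Put $P=(1-S_3^2)(1-S_5^2)(1-S_7^2)$. It is the
projector onto the set $Y_0$ of flags of type (d) at $3$, $5$ and $7$.

We first describe $Y_0$. For $V\in Y_0$, the vectors $v_3,v_5,v_7$ are even and
$v_4,v_6,v_8$ are odd. Since $\zeta$ is injective on $M^\ev$, we have
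$\dim V_3^\od\ge\dim V_3^\ev$. So $v_1,v_2$ are odd and $v_9,v_{10}$ are even.
Let $L_1\subset L_2\subset L_3$ be the even parts of $V_3,V_5,V_7$. Taking
preimages under $\xi$ inside $M^\od$, stability under $\xi$ says that
\[
 V_2=\langle a_1,b_1\rangle,\qquad V_4^\od=\xi^{-1}L_1,\qquad
 V_6^\od=\xi^{-1}L_2,\qquad L_3=\langle a_2,a_4,b_2\rangle .
\]
Stability under $\zeta$ then says that $\Pi^2L_1=0$, $\Pi^2L_2\subset L_1$ and
$\Pi^2L_3\subset L_2$. Hence $Y_0$ is the set of
$(x,y,z,t)\in\mathbb P^1(\FF_Q)^4$ with $y=0$ or $z=0$, where
\[
 V_1=\langle a_1+xb_1\rangle,\quad L_1=\langle a_2+yb_2\rangle,\quad
 L_2=\langle a_2,\,b_2+za_4\rangle,\quad V_9=V_8+\langle b_4+ta_6\rangle .
\]
At positions $2,4,6,8$, such a flag has type (b) if $x=y$, $z=0$, $y=0$, $z=t$
respectively, and type (c) otherwise. An interchange changes the sequence of
parities, so it leaves $Y_0$. Write $[\,\cdot\,]$ for the diagonal indicator
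matrix of a condition on $Y_0$. With $D_i=PS_iP$, we obtain
\begin{gather*}
 D_2=-[x\ne y],\qquad D_6=-[y\neq0],\qquad D_8=-[z\ne t],\\
 \delta:=P-D_2^2=[x=y],\qquad \delta':=P-D_8^2=[z=t].
\end{gather*}
Next put
\[
 P_x=PS_1P,\qquad P_y=PS_4S_3S_5S_4P,\qquad P_z=PS_6S_5S_7S_6P,\qquad
 P_t=PS_9P .
\]
Each of these moves the coordinate in its subscript to every other value, with
weight $1$, except that $P_y$ moves nowhere unless $z=0$, and $P_z$ moves
nowhere unless $y=0$. This is clear for $P_x$ and $P_t$. Consider $P_y$. If
$z\ne0$, then $S_4$ stays at the flag and $S_3$ moves nowhere. If $z=0$, then
$S_4$ interchanges $v_4$ and $v_5$. Next $S_3$ replaces $L_1$ by another line
$L'\subset L_2$, and $S_5$ replaces $\xi^{-1}L_1$ by $\xi^{-1}L''$ for another
line $L''\subset L_2$. The last $S_4$ is of type (d) unless $L'=L''$, in which
case it returns to $Y_0$. The same argument applies to $P_z$, with the planes
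between $L_1$ and $L_3$.

Now define
\[
 Z=D_2D_8\cdot P_y\,D_6\,\delta P_xP_y\delta\,P_y\cdot
 P_z\,\delta'P_tP_z\delta'\,P_z .
\]
Its coefficients sum to zero, because $P$ vanishes when each $S_i$ is set to
$1$. All monomials of $P$, $\delta$ and $\delta'$ have trivial permutation.
Those of $P_y$ and $P_z$ have permutations $(3\,5)(4\,6)$ and $(5\,7)(6\,8)$.
So every monomial of $Z$ has permutation
\[
 (2\,3)(8\,9)(3\,5)(4\,6)(6\,7)(1\,2)(5\,7)(6\,8)(9\,10).
\]
These nine transpositions are the edges of a tree on $\{1,\dots,10\}$, so their
product is a $10$-cycle.

Finally consider a path from $V$ to $\Fr V$ contributing to $\tau(Z)$. The
first $P_y$ forces $z=0$ on $V$, and the last $P_z$ forces $y=0$ on $\Fr V$.
The junction $P_y\cdot P_z$ also forces $y=z=0$. The factors $\delta$ and
$\delta'$ then leave only the path
\begin{align*}
 (x,0,0,t)&\to(x,x,0,t)\to(x',x',0,t)\to(x',0,0,t)\\
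 &\to(x',0,t,t)\to(x',0,t',t')\to(x',0,0,t'),
\end{align*}
where $x'=\Fr x$ and $t'=\Fr t$. It occurs exactly when $0,x,x'$ are distinct
and $0,t,t'$ are distinct, that is, when $x,t\notin\mathbb P^1(\FF_{q^d})$.
Each of $D_2,D_8,D_6$ contributes $-1$ to its weight. So
$\tau(Z)\equiv-(Q-q^d)^2$. \qed

\begin{remark}\label{rem:gap}
The step of \cite{Cha24} which fails is Proposition 5.7, on which the depth
comparison (Corollary 5.3) rests. For $r=1$ and a Weil restriction of $\GL_n$,
that proposition says the following. If a gallery of flags from $V$ to $\Fr V$
has as its type a word whose product is an $n$-cycle, then no nonzero rational
matrix lies in the nilradical of every flag of the gallery. This is already
false for $n=3$. The Springer fibre of a rational nilpotent matrix of rank one
consists of two lines through a rational flag, and a triangle in each line
gives a closed gallery of type $s_1^3s_2^3$. Theorem \ref{thm:counter} shows
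that such extra contributions need not cancel in the Euler characteristic.
\end{remark}

\end{document}
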